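\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\Fbar}{\overline{\F}}
\newcommand{\OO}{\mathcal O}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\tphi}{\tilde\varphi}
\DeclareMathOperator{\Tr}{Tr}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{question}{Question}

\begin{document}

\title{On sharp weight bounds for eigenforms modulo prime powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study how large a weight is needed to realize, as weak eigenforms, the reductions modulo $p^m$ of all eigenforms of a level $N$ prime to $p$. Kiming, Rustom and Wiese proved for $p\ge5$ that some bound depending on $N$, $p$, $m$ exists.

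We give an explicit bound that is independent of $N$ and valid for every $p$. We show that the optimal bound is $p^{m-1}(p-1)+(p^2-1)m+O(\log m)$, with first term $2^{m-2}$ if $p=2$. For $p\ge 5$ and $m=2$ the optimal bound valid for all levels is $3p^2+1$.

The main tool is a rate of overconvergence for eigenforms that is uniform in the weight, the slope and the level.
\end{abstract}

\maketitle

\section{Introduction}
Modulo a prime $p$, every eigenform of level prime to $p$ already occurs at a weight at most $p^2+p$, by work of Serre, Tate and Jochnowitz \cite{Joc}. Kiming, Rustom and Wiese \cite{KRW} proved an analogue modulo $p^m$ with an unspecified bound. They asked for the shape of the best bound, and whether it can be taken independent of the level. In this article we remove the dependence on the level and determine the best bound up to an error $O(\log m)$.

\subsection{Eigenforms modulo \texorpdfstring{$p^m$}{pm} and weight bounds.}
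We use the terminology of \cite{KRW}. Let $\OO=\overline{\Z}_p$ and let $v$ be its valuation, with $v(p)=1$. For $\mu\in\Q$, the symbol $p^\mu$ denotes an element of valuation $\mu$. Two elements of $\OO$ are \emph{congruent modulo $p^m$} if their difference has valuation $>m-1$. We write $S_k(N,\OO)$ for the cusp forms of weight $k$ on $\Gamma_1(N)$ with $q$-expansion over $\OO$. The level $N$ is always prime to $p$. An \emph{eigenform} is a normalized cuspidal eigenform for all $T_n$, new or old.

\begin{dfn}
A strong eigenform modulo $p^m$ is the reduction of the $q$-expansion of an eigenform. A weak eigenform of weight $w$ is the reduction of an element of $S_w(N,\OO)$ that modulo $p^m$ is a normalized eigenvector for all $T_n$. We denote by $k(N,p,m)$ the least number such that every strong eigenform modulo $p^m$ of level $N$ equals a weak eigenform of level $N$ and weight at most $k(N,p,m)$.
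\end{dfn}

Put $\tphi(p^m)=p^{m-1}(p-1)$ for odd $p$ and $\tphi(2^m)=2^{m-2}$, with the exceptions $\tphi(2)=\tphi(4)=\tphi(8)=4$ and $\tphi(3)=6$. Put $\delta=v(48)$, so that $\delta=0$ for $p\ge5$.

\subsection{Results.}
In this notation, \cite[Theorem 3]{KRW} says that $k(N,p,m)$ is finite if $p\ge5$. We prove the following.

\begin{thm}\label{thm:upper}
For every prime $p$, every level $N$, and all integers $m,j\ge1$,
$$
k(N,p,m)\le \tphi(p^m)-(p-1)+\frac{p^2-1}{1-p^{-j}}\,(m-1+j+\delta).
$$
\end{thm}

For $j$ close to $\log_pm$, both the main term and the second term of this bound are best possible.

\begin{thm}\label{thm:asymptotic}
For every prime $p$ and every level $N$ we have, as $m\to\infty$,
$$
k(N,p,m)=\tphi(p^m)+(p^2-1)m+O(\log m).
$$
The implied constant depends only on $p$ in the upper bound, and on $p$ and $N$ in the lower bound.
\end{thm}

It is asked in \cite[\S3.3]{KRW} whether $2p^m+p^2+1$ is a weight bound for $m\ge2$; see also \cite[\S1]{TW}. For $p\ge5$ it is, and it is the optimal bound valid for all levels exactly when $m=2$.

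\begin{thm}\label{thm:formula}
Let $p\ge5$ and $m\ge2$. For every $N$,
$$
k(N,p,m)\le (p^{m-1}-1)(p-1)+p(p+1)m\le 2p^m+p^2+1 .
$$
The second inequality is strict for $m\ge3$. For $m=2$ we have $k(1,p,2)=3p^2+1$.
\end{thm}

\subsection{Uniform overconvergence.}
The upper bounds come from an estimate for Katz expansions. Suppose that $N\ge5$ and that the Hasse invariant lifts to a form $E$ of level $N$ over $\Z_p$. A $p$-adic cusp form of weight $k\in\Z$ has an expansion
\begin{equation}\label{eq:katz}
f=\sum_{w\ge3,\ w\equiv k\ (p-1)} b_w\,E^{(k-w)/(p-1)} .
\end{equation}
Here $b_w$ is a classical cusp form of weight $w$, which for $w\ge p+2$ lies in a fixed complement of the multiples of $E$.

\begin{thm}\label{thm:oc}
In this situation, let $f$ be an eigenform of level $N$, or a normalized overconvergent cuspidal eigenform of tame level $N$, integral weight and finite slope. Then for all $w\ge p+2$ and all integers $j\ge0$,
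$$
v(b_w)\ge\frac{1-p^{-j}}{p^2-1}\,w-j .
$$
\end{thm}

The right hand side is nondecreasing in $w$, so the statement does not depend on the choice of complements.

\subsection{Relation to earlier work.}
The proof of \cite[Theorem 3]{KRW} follows an idea of Calegari. It uses the finiteness of a quotient of the Hecke algebra \cite{CE}, and gives no estimate for the weight. Explicit bounds are computed in \cite[\S3.2]{KRW} for $N=1$, $p=2$, $m\le4$ and unramified coefficients, and Rustom \cite{Ru2} treats further small prime powers in level $1$. We know of no earlier explicit or level-independent bound for general $m$. For the Eisenstein family, estimates in the spirit of Theorem \ref{thm:oc} are proved in \cite{KR} and \cite{AKW}.

Our starting point is the argument modulo $p$. On the supersingular locus, the Hecke action is periodic in the weight, the period being given by a form $B$ of weight $p^2-1$; see Robert \cite{Rob} and Serre \cite{Ser}. We observe that, near that locus, $B^{-b}T_nB^b$ is a polynomial of degree $<M$ in $b$ modulo $(p,E)^M$. A Hecke operator that is small on $M$ consecutive periods is therefore small in all weights. A related use of sections that are Hecke invariant modulo powers of $p$ is made by Pan \cite{Pan}. The operator $U$ does not fit this pattern, and it is handled by an induction on $j$.

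For the lower bounds we produce strong eigenforms as in the infinite fern of Gouv\^ea and Mazur \cite{GM}, and we use a Wronskian estimate of Dwork and Robba \cite{DR}.

\subsection{Numerical data.}
For $m=2$ and $p=5,7,11$, Theorem \ref{thm:formula} gives $76$, $148$, $364$, which are the values in the table of \cite[\S3.3]{KRW}. For $p^m=5^3$ that table reports $276$, whereas our bound is $186$. Those entries are thus incompatible with Theorem \ref{thm:upper}. We have not repeated the computation and do not know the cause of the discrepancy.

\section{Proofs of the theorems}
We prove Theorems \ref{thm:oc}, \ref{thm:upper} and \ref{thm:asymptotic} in this order. Theorem \ref{thm:formula} is proved in \ref{sub:m2}. Throughout we put
$$
\kappa=p^2-1,\qquad s_j=\frac{1-p^{-j}}{\kappa},\qquad W=W(\Fbar_p).
$$

\subsection{Katz expansions.}\label{sub:katz}
Until the end of \ref{sub:oc} we assume that $N\ge5$ and that a lift $E$ of the Hasse invariant is given. Let $X/\Z_p$ be the modular curve for level structures $\mu_N\hookrightarrow A$, and let $S_w=H^0(X,\omega^w(-\mathrm{cusps}))$. The Kodaira--Spencer isomorphism gives
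\begin{equation}\label{eq:H1}
H^1(X,\omega^w)=0\quad(w\ge2),\qquad H^1(X,\omega^w(-\mathrm{cusps}))=0\quad(w\ge3).
\end{equation}
For $p\ge5$ one can take $E=E_{p-1}$. For $p=3$ a lift exists by \eqref{eq:H1}. For $p=2$ a lift exists if $N$ has a prime factor $\ell\equiv3\pmod4$, namely the theta series of the principal form of discriminant $-\ell$.

By Igusa's theorem, the divisor $Z$ of $E$ is \'etale over $\Z_p$. Its special fibre is the supersingular locus. A supersingular curve has a canonical model over $\F_{p^2}$, with Frobenius $-p$, and all isogenies between such models are defined over $\F_{p^2}$. So $\omega^\kappa$ has a canonical generator on the supersingular locus, which is respected by isogenies of degree prime to $p$ \cite{Ser}. By \eqref{eq:H1} it lifts to a form $B\in H^0(X,\omega^\kappa)$.

For $w\ge p+2$ we have $S_w/ES_{w-p+1}=H^0(Z,\omega^w)$. Choose complements $\cB_w$ of $ES_{w-p+1}$ in $S_w$ for $p+2\le w<p+2+\kappa$, and define $\cB_w$ for all $w\in\Z$ by
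$$
\cB_{w+\kappa b}=B^b\cB_w\qquad(b\in\Z).
$$
Every $\cB_w$ maps isomorphically to $H^0(Z,\omega^w)$. For $w\ge p+2$ it is again a complement. For $w\le p+1$ it consists of meromorphic forms that are regular near $Z$.

Let $\cS_k\subset\Z_p[[q]]$ be the module of $p$-adic cusp forms of weight $k\in\Z$. It is saturated, and $v(g)$ denotes the least valuation of a coefficient of $g$. Let $w_0\in[3,p+1]$ be congruent to $k$ modulo $p-1$. By \cite[\S2.6]{Katz}, $\cS_k$ is the completed direct sum of the \emph{components}
$$
\cS_{k,p+1}=S_{w_0}E^{(k-w_0)/(p-1)},\qquad \cS_{k,w}=\cB_wE^{(k-w)/(p-1)},
$$
where $w\ge p+2$ and $w\equiv k\pmod{p-1}$. Note that the first component is given the index $p+1$, whatever $w_0$ is. We write $g_w$ for the projection of $g$ to $\cS_{k,w}$.

We also expand forms at the supersingular points. Extend scalars to $W$, and choose a generator of $\omega$ in a Zariski neighbourhood of each such point. Forms then become functions, the form $E$ becomes a parameter $u$, and an element of $\cS_k$ becomes a Laurent series in the $p$-adic completion of $W((u))$. Taking all points together and making an integral triangular change of basis, we can write this expansion uniquely as
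$$
g=\sum_{w\in\Z,\ w\equiv k\ (p-1)}[g]_w\,E^{(k-w)/(p-1)},\qquad [g]_w\in\cB_w .
$$
We have $[B^bg]_{w+\kappa b}=B^b[g]_w$, and
\begin{equation}\label{eq:compare}
v([g]_w)=v(g_w)\quad(w\ge p+2),\qquad v([g]_w)\ge v(g_{p+1})\quad(w\le p+1).
\end{equation}

Let $J^i$ be the set of expansions $\sum c_nu^n$ with $c_n\in W$ and $v(c_n)\ge i-n$, at every supersingular point. Then $J^iJ^{i'}\subset J^{i+i'}$. In weight $k$, membership in $J^i$ means that $v([g]_w)\ge i-(k-w)/(p-1)$ for all $w$.

\subsection{The operators \texorpdfstring{$T_n$, $U$ and $V$}{Tn, U and V}.}
For a linear operator $t$ on $\cS_k$ and indices $w,w'$ of components, put
$$
t[w,w']=\inf_{g\in\cS_{k,w}}v\big((tg)_{w'}\big),\qquad t\langle w,w'\rangle=t[w,w']-\frac{p(w'-w)}\kappa .
$$
Then $(t't)\langle w,w'\rangle\ge\inf_l\,(t\langle w,l\rangle+t'\langle l,w'\rangle)$. For a function $y$ of an integer $b$, put $\nabla y(b)=y(b+1)-y(b)$.

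\begin{lem}\label{lem:T}
Let $p\nmid n$, and let $g\in E^iS_w$ with $i\in\Z$. Then $\nabla^M\big(B^{-b}T_n(B^bg)\big)\in J^{i+M}$ for all $M\ge0$ and $b\in\Z$. In particular, $T_n[w,w']\ge(w'-w)/(p-1)$ for all indices $w,w'$.
\end{lem}

\begin{proof}
The Hecke correspondence is \'etale, so it splits over the completed local ring of a supersingular point. There $T_n=n^{-1}\sum\gamma$, where each $\gamma$ is a homomorphism of graded rings induced by an isogeny of degree $n$. We have $\gamma E\equiv E \pmod p$ and $\gamma B\equiv B$ modulo $(p,E)$. The first congruence gives $\gamma g\in J^i$, by the binomial series. The second gives $\gamma B/B-1\in J^1$. The expression in question equals
$$
n^{-1}\sum_\gamma\gamma g\cdot(\gamma B/B)^b(\gamma B/B-1)^M ,
$$
so it lies in $J^{i+M}$. The last assertion is the case $M=0$, together with $w_0\le p+1$. It is trivial for $w'=p+1$.
\end{proof}

Let $U$ and $V$ be the operators $\sum a_nq^n\mapsto\sum a_{pn}q^n$ and $\sum a_nq^n\mapsto\sum a_nq^{pn}$ on $\cS_k$. For a point $A$ of a supersingular residue disc put $h(A)=v(u(A))$, and put
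$$
r=\frac1{p+1}.
$$
We recall the following facts from \cite[\S\S3.1, 3.10, 3.11]{Katz}. If $h(A)<1/2$, then $A$ has a canonical subgroup $H$, congruent to the kernel of Frobenius modulo $p/u$. Put $A'=A/H$. The dual isogeny $A'\to A$ pulls the chosen differential of $A$ back to $\lambda(A)$ times that of $A'$. Since it is congruent to the Verschiebung, $v(\lambda(A))=h(A)$. If $h(A)<r$, then $h(A')=ph(A)$, and $A\mapsto A'$ has degree $p$ on this region. In weight $k$,
\begin{equation}\label{eq:UV}
Vg(A)=\lambda(A)^{-k}g(A'),\qquad Ug(A')=\frac1p\sum_{A\mapsto A'}\lambda(A)^kg(A).
\end{equation}
The resulting estimates are of a well-known kind, cf.\ \cite{Wan}.

\begin{lem}\label{lem:UV}
We have $V[w,w']\ge(w'-pw)/\kappa$ and $U[w,w']\ge(pw'-w)/\kappa-1$. The second inequality says that $U\langle w,w'\rangle\ge w/(p+1)-1$.
\end{lem}

\begin{proof}
For $w'=p+1$ both right hand sides are $\le0$, because $w\ge p+1$. So let $w'\ge p+2$. Put $\nu(g,A)=v(g(A))-kh(A)/(p-1)$. If $g$ converges for $0<h\le\rho$, then
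$$
\min_{h(A)=\rho}\nu(g,A)=\min_x\Big(v([g]_x)-\frac{\rho x}{p-1}\Big).
$$
For $h(A)=\rho<r$, the formulas \eqref{eq:UV} give $\nu(Vg,A)=\nu(g,A')$ and $\nu(Ug,A')\ge\min_{A\mapsto A'}\nu(g,A)-1$. Hence for $g\in\cS_{k,w}$,
$$
v((Vg)_{w'})\ge\frac{\rho(w'-pw)}{p-1},\qquad v((Ug)_{w'})\ge\frac{\rho(pw'-w)}{p-1}-1 .
$$
Now let $\rho$ tend to $r$.
\end{proof}

\subsection{Hecke operators attached to linear forms.}
On $\cS_k$ we put $T_{p^in}=U^iT_n$ for $p\nmid n$. These operators commute, and $a_1(T_ng)=a_n(g)$ for all $n$. By Lemmas \ref{lem:T} and \ref{lem:UV} and integrality,
\begin{equation}\label{eq:contract}
T_n\langle w,w'\rangle\ge0\qquad\text{for all }n\ge1 .
\end{equation}
For a linear form $c:\cS_k\to\Z_p$ define
$$
t_cg=\sum_{n\ge1}c(T_ng)\,q^n .
$$
If $c=a_n$ then $t_c=T_n$. A finite sum of components is saturated of finite rank in $\Z_p[[q]]$, so on it $c$ agrees with a finite $\Z_p$-linear combination of the $a_n$. Thus $c$ is a pointwise limit of such combinations. By \eqref{eq:contract}, for fixed $g$ and modulo a fixed power of $p$, all the $T_ng$ lie in one finite sum of components. So pointwise convergence of linear forms implies pointwise convergence of the attached operators.

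It follows that $t_c$ is an operator on $\cS_k$, and a pointwise limit of $\Z_p$-linear combinations of the $T_n$. In particular the $t_c$ commute and satisfy \eqref{eq:contract}. Since $a_1\circ t_c=c$, we get
\begin{equation}\label{eq:commute}
c'(t_cg)=c(t_{c'}g).
\end{equation}
Put $c^\circ=c\circ(1-VU)$. Then $a_n^\circ=a_n$ if $p\nmid n$, and $a_n^\circ=0$ otherwise. So $t_{c^\circ}$ involves only the $T_n$ with $p\nmid n$, and
\begin{equation}\label{eq:split}
t_c=t_{c^\circ}+U\,t_{c\circ V}.
\end{equation}

\begin{dfn}
A linear form $c$ has order $\ge d$ if it vanishes on $\cS_{k,w}$ for all $w<d$. We let $\Phi(d)$ be the infimum of $t_c\langle w,w'\rangle$ over all weights $k\in\Z$, all $c$ of order $\ge d$, and all $w,w'$.
\end{dfn}

\begin{lem}\label{lem:sym}
If $c$ has order $\ge d$, then $t_c\langle w,w'\rangle\ge\Phi(w')+p(d-w')/\kappa$.
\end{lem}

\begin{proof}
Let $g\in\cS_{k,w}$, and let $c'$ be a linear form that factors through the projection to $\cS_{k,w'}$. It has order $\ge w'$. By \eqref{eq:commute},
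$$
v(c'(t_cg))=v(c(t_{c'}g))\ge\inf_{x\ge d}t_{c'}[w,x]\ge\Phi(w')+p(d-w)/\kappa .
$$
The minimum of the left hand side over $c'$ is $v((t_cg)_{w'})$.
\end{proof}

We move $c$ to other weights by putting $c_b(g)=c(E^{-(p+1)b}g)$ for $g\in\cS_{k+\kappa b}$. Multiplication by $E$ respects the components and their indices. So if $c$ has order $\ge d$, then so has $c_b$.

\begin{lem}\label{lem:interp}
Let $w,w'\ge p+2$ and $g\in\cS_{k,w}$. For the integers $b$ with $w+\kappa b\ge p+2$, put
$$
y(b)=B^{-b}\big[t_{(c_b)^\circ}(B^bg)\big]_{w'+\kappa b}\in\cB_{w'} .
$$
Then $v(\nabla^My(b))\ge M+(w'-w)/(p-1)$ for all $M\ge0$.
\end{lem}

\begin{proof}
By linearity and continuity we may assume that $c=a_n$. Then $c_b=\sum_{l=1}^nz_l(b)a_l$ with $z_l(b)=a_{n-l}(E^{-(p+1)b})$. Hence
$$
y(b)=\sum_{p\nmid l}z_l(b)\,\big[B^{-b}T_l(B^bg)\big]_{w'} .
$$
The $q$-expansion of $E$ is $1$ modulo $p$, so $\nabla^iz_l$ is divisible by $p^i$. The claim follows from Lemma \ref{lem:T} and the Leibniz rule for $\nabla$.
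\end{proof}

\subsection{Proof of Theorem \ref{thm:oc}.}\label{sub:oc}
The theorem rests on the following estimate.

\begin{prop}\label{prop:main}
For all integers $j,d\ge0$ we have $\Phi(d)\ge s_jd-j$.
\end{prop}

\begin{proof}
The case $j=0$ is \eqref{eq:contract}. Let $j\ge1$ and assume the statement for $j-1$. Put $\theta=s_jd-j$. We have $s_jp(p+1)\le j$: this is an equality for $j=1$, and the left side is always less than $p/(p-1)\le2$. So the statement is trivial for $d\le p(p+1)$. Let $d>p(p+1)$, and assume the statement for $j$ and all smaller $d$. Since $s_j\le1/\kappa$, we have
\begin{equation}\label{eq:theta}
\big(d-p(p+1)\big)/\kappa\ge\theta .
\end{equation}
Let $c$ be a linear form of order $\ge d$, in any weight.

\emph{Step 1: $(Ut_{c\circ V})\langle w,w'\rangle\ge\theta$ for all $w,w'$.} Note that $s_{j-1}+1/(p+1)=ps_j\le p/\kappa$. Let $c'$ have order $\ge x$. For $l\ge x$, the statement for $j-1$ and Lemma \ref{lem:UV} give
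$$
t_{c'}\langle w,l\rangle+U\langle l,w'\rangle\ge s_{j-1}x+\frac l{p+1}-j\ge ps_jx-j .
$$
For $l<x$ we also use Lemma \ref{lem:sym}, and obtain
$$
t_{c'}\langle w,l\rangle+U\langle l,w'\rangle\ge ps_jl+\frac{p(x-l)}\kappa-j\ge ps_jx-j .
$$
Thus $(Ut_{c'})\langle w,w'\rangle\ge ps_jx-j$. Now $c\circ V$ is the pointwise convergent sum of its restrictions to the components $\cS_{k,x}$, each extended by zero. The restriction to $\cS_{k,x}$ has order $\ge x$. By Lemma \ref{lem:UV}, its values have valuation at least
$$
\max\big(0,(d-px)/\kappa\big)\ge s_j(d-px).
$$
The two estimates add up to $\theta$.

\emph{Step 2: $t_c\langle w,w'\rangle\ge\theta$ and $t_{c^\circ}\langle w,w'\rangle\ge\theta$ for $w'<d$.} By Lemma \ref{lem:sym} and the induction on $d$,
$$
t_c\langle w,w'\rangle\ge s_jw'-j+p(d-w')/\kappa\ge\theta .
$$
The inequality for $t_{c^\circ}$ follows from \eqref{eq:split} and Step 1.

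\emph{Step 3: $t_{c^\circ}\langle w,w'\rangle\ge\theta$ for $w'\ge d$.} Put $D=w'-w$. If $w=p+1$, then Lemma \ref{lem:T} and \eqref{eq:theta} give $t_{c^\circ}\langle w,w'\rangle\ge D/\kappa\ge\theta$. So let $w\ge p+2$, take $g\in\cS_{k,w}$, and form $y(b)$ as in Lemma \ref{lem:interp}. Consider the integers $b$ with
$$
p+2\le w+\kappa b<d-D .
$$
They are consecutive, and their number $M\ge0$ satisfies
$$
M\ge\frac{d-D-(p+2)-(\kappa-1)}\kappa=\frac{d-p(p+1)-D}\kappa\ge\theta-\frac D\kappa .
$$
For these $b$ we have $B^bg\in\cS_{k+\kappa b,\,w+\kappa b}$ and $w'+\kappa b<d$. We apply Step 2 to $c_b$, with second index $\max(w'+\kappa b,\,p+1)$. By \eqref{eq:compare} this gives
$$
v(y(b))\ge\theta+pD/\kappa .
$$
By Lemma \ref{lem:interp}, all values of $\nabla^My$ have valuation at least $M+D/(p-1)\ge\theta+pD/\kappa$. By Newton's interpolation formula, $y(0)$ is a $\Z$-linear combination of our $M$ consecutive values of $y$ and of values of $\nabla^My$. Hence $y(0)=[t_{c^\circ}g]_{w'}$ has valuation at least $\theta+pD/\kappa$, as claimed.

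The three steps and \eqref{eq:split} give $\Phi(d)\ge\theta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:oc}]
First let $f$ be overconvergent of finite slope. Then $v(f_w)\ge\varepsilon w-O(1)$ for some $\varepsilon>0$. For $\varepsilon\le1/\kappa$, Lemma \ref{lem:UV} and integrality give $U[w,w']\ge\varepsilon(pw'-w)-1$. As $f$ is a multiple of $Uf$, we may then replace $\varepsilon$ by $p\varepsilon$. Repeating this, we see that
$$
v^*(f)=\inf_w\big(v(f_w)-pw/\kappa\big)
$$
is finite. If $c$ has order $\ge d$, then $t_cf=c(f)f$, while $v^*(t_cf)\ge\Phi(d)+v^*(f)$. Thus $v(c(f))\ge\Phi(d)$. Letting $c$ run through the linear forms on $\cS_{k,d}$, we obtain $v(f_d)\ge s_jd-j$.

Now let $f$ be a classical eigenform of weight $k$ and level $N$. Let $\alpha,\beta$ be the roots of its Hecke polynomial at $p$, with $v(\beta)\ge(k-1)/2$. The first case applies to $f-\beta Vf$, whose $U$-eigenvalue is $\alpha\ne0$. For $p+2\le w\le k$ we have $v(\beta)\ge w/3\ge w/\kappa$, so the bound holds for $f_w$ too. For the remaining $w\ge p+2$ we have $f_w=0$.
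\end{proof}

\subsection{Proof of Theorem \ref{thm:upper}.}
From now on $N$ is arbitrary. Let $\cE$ be the level $1$ Eisenstein series $E_4$, $E_6$ or $E_{p-1}$, according as $p=2$, $p=3$ or $p\ge5$. Let $e$ be its weight. Then $\cE^{\tphi(p^m)/e}\equiv1\pmod{p^m}$.

\begin{lem}\label{lem:descent}
Let $f$ be an eigenform of level $N$ and weight $k=w+ei$, where $w\ge p+1$ and $i\ge0$. Let $j\ge1$, and suppose that $\mu=s_j(w+p-1)-j$ is at least $\delta$. Then
$$
f\in\cE^iS_w(N,\OO)+p^{\mu-\delta}S_k(N,\OO).
$$
\end{lem}

\begin{proof}
Suppose first that $N$ is as in \ref{sub:katz}, with $E=\cE$ if $p\ge5$. We prove the statement with $\mu$ in place of $\mu-\delta$. All terms of \eqref{eq:katz} satisfy $v(b_x)\ge s_jx-j$; for $x=w_0$ this is trivial. The terms with $x>w$ are therefore divisible by $p^\mu$. If $p\ge5$, the other terms are multiples of $\cE^i$.

If $p\le3$, then $E^{e/(p-1)}-\cE$ is divisible by $p^2$, as the $q$-expansions show. Let $x\le w$ and $n=\lfloor(w-x)/e\rfloor$. Modulo $\cE^i$, the form $E^{(k-x)/(p-1)}$ is then divisible by $p^{2(n+1)}$. We have
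$$
2(n+1)\ge\tfrac2e(w+p-1-x)\ge s_j(w+p-1-x).
$$
So the term with index $x$ is divisible by $p^\mu$ modulo $\cE^i$.

Now let $N$ be general. By Chebotarev's theorem there is a prime $\ell\nmid6Np$, with $\ell\equiv3\pmod 4$, whose Frobenius is as close as we wish to a complex conjugation in the $p$-adic representation attached to $f$. The roots $\alpha,\beta$ of the Hecke polynomial at $\ell$ then satisfy $v(\alpha-\beta)=v(2)$. The first case applies to the eigenforms $f_\alpha=f-\beta f(q^\ell)$ and $f_\beta=f-\alpha f(q^\ell)$ of level $N\ell$, and $(\alpha-\beta)f=\alpha f_\alpha-\beta f_\beta$. So the restriction of $f$ to the divisor of $\cE^i$ on $X_1(N\ell)$ is divisible by $p^{\mu-v(2)}$.

This divisor avoids the cusps, so the divisibility can be tested on \'etale covers. It therefore holds on $X_1(N')$ for every multiple $N'\ge5$ of $N$ prime to $p$. By \eqref{eq:H1},
$$
f\in\cE^iS_w(N',\OO)+p^{\mu-v(2)}S_k(N',\OO).
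$$
If $N\ge5$, take $N'=N$. Otherwise take $N'=6N$ for $p\ge5$ and $N'=5N$ for $p\le3$. Then $[\Gamma_1(N):\Gamma_1(N')]$ has valuation $v(24)$. The trace to level $N$ preserves integrality, commutes with multiplication by $\cE$, and multiplies $f$ by this index. Since $\cE$ is a unit of $\Z_p[[q]]$, the module $S_k(N,\OO)/\cE^iS_w(N,\OO)$ is torsion free. The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
Put $D=(m-1+j+\delta)/s_j$. Let $f$ be an eigenform whose weight $k$ exceeds the asserted bound. Let $w$ be the least integer with $w\equiv k\pmod e$ and $w+p-1>D$. Then $\max(m,p+1)<w\le D-(p-1)+e$. By Lemma \ref{lem:descent}, $f\equiv\cE^ig\pmod{p^m}$ for some $g\in S_w(N,\OO)$.

Let $i'$ be the least nonnegative residue of $i$ modulo $\tphi(p^m)/e$. Then $g'=\cE^{i'}g$ is congruent to $f$, and its weight $w'$ is at most $D-(p-1)+\tphi(p^m)$. Since $\cE$ has level $1$, the diamond operators act on $g'$ modulo $p^m$ by the character of $f$. Also $\ell^{w'-1}\equiv\ell^{k-1}\pmod{p^m}$ for every prime $\ell$; for $\ell=p$ this holds because $w',k>m$. So $g'$ defines a weak eigenform.
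\end{proof}

\subsection{Strong eigenforms from forms of finite slope.}
We turn to the lower bounds. The following lemma is the basic step in the construction of the infinite fern \cite{GM}.

\begin{lem}\label{lem:fern}
Let $g$ be a normalized overconvergent cuspidal eigenform of tame level $1$, even weight $k$ and finite slope. For large $i$ there are eigenforms $f_i$ of level $1$ and weight $k_i=k+(p-1)p^i$ whose $q$-expansions converge uniformly to that of $g$.
\end{lem}

\begin{proof}
On the reduced cuspidal eigencurve \cite{CM,Buz}, the point $g$ has an affinoid neighbourhood of constant slope that is finite and surjective over a disc in weight space, with $g$ the only point above $k$. Points $g_i$ above $k_i$ converge to $g$. The functions $a_n$ are bounded by $1$, so the $q$-expansions converge uniformly.

For large $i$ the slope is less than $k_i/2-1$. By Coleman's theorem \cite{Col} that eigenforms of slope $<k_i-1$ are classical, $g_i$ is a form on $\Gamma_0(p)$. Its slope and its vanishing constant term show that it is neither Eisenstein nor new. So $g_i=f_i-\beta_iVf_i$ with $f_i$ an eigenform of level $1$ and $v(\beta_i)\to\infty$.
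\end{proof}

\subsection{The modular equation for \texorpdfstring{$E$}{E}.}\label{sub:modeq}
Fix an auxiliary level and a lift $E$ as in \ref{sub:katz}, depending only on $p$, with $E=E_{p-1}$ if $p\ge5$. We view forms of level $1$ on the corresponding curve $X$. In the rest of the article, $T_p$ is the classical operator.

By \cite[\S3.10]{Katz}, the curves $A$ with $h(A)=r$ are the quotients $A'/C$, where $h(A')\ge pr$ and $C$ is any of the $p+1$ subgroups of order $p$. The canonical subgroup of $A'/C$ is $A'[p]/C$. The quotients of a given $A'$ all lie in one residue disc. For $g$ of weight $k$ put
$$
g|C=(\lambda^kg)(A'/C),\qquad\text{so that}\qquad T_pg(A')=\frac1p\sum_Cg|C .
$$
The function $\lambda/u$ has absolute value $1$ on the annulus $0<v(u)<1/2$. Its reduction on the circle $v(u)=r$ is therefore a nonzero constant. In particular $v(E|C)=pr$. Put $\varpi=p^{pr}$, and let $Y$ and $\vartheta_C$ be the reductions of $u(A')/\varpi$ and $(E|C)/\varpi$.

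\begin{lem}\label{lem:modeq}
We have $\prod_C(T-\vartheta_C)=T^{p+1}-Y^pT+c$, where $c\in\Fbar_p^\times$ depends only on the residue disc of $A'$.
\end{lem}

\begin{proof}
Write $\prod_C(T-E|C)=\sum_iP_iT^{p+1-i}$. Then $P_i$ is a modular form of weight $i(p-1)$ on $X$. On the Tate curve, one of the $E|C$ is $0$ modulo $p$ and the others are $1$. So the $P_i$ are integral, $P_p\equiv-E^p$, and $P_i\equiv0\pmod p$ for $i\ne0,p$.

On the disc $v(u)\ge pr$ we have $v(P_i)\ge ipr$. So the coefficient of $u^l$ in $P_i$ has valuation at least $(i-l)p/(p+1)$. It contributes to the reduction of $P_i/\varpi^i$ only in case of equality. As it lies in $W$, equality requires $l=i$ or $(i,l)=(p+1,0)$. This gives the stated shape. Finally $c\ne0$, because no $\vartheta_C$ is zero.
\end{proof}

\subsection{Eisenstein series.}\label{sub:eis}
In this subsection $k=(p-1)a$, where $a\equiv p\pmod{p^2}$ and $a>p$. Let $E_k$ be the Eisenstein series of level $1$ with constant term $1$. Implied constants depend only on $p$. The next lemma is a variant of an estimate of Kiming and Rustom \cite{KR}.

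\begin{lem}\label{lem:eis}
On each supersingular disc, $E_k/E^a=1+\sum_{n\le a}c_nu^{-n}$ with $v(c_n)\ge\max(2,\,pnr-1)$. On the circle $v(u)=r$ we have $v(E_k/E^a-1)\ge(2p-3)/p>0$.
\end{lem}

\begin{proof}
The $q$-expansions of $E_k$ and $E^a$ are both $1$ modulo $p^2$, so $v(c_n)\ge2$. Let $\mu$ be the minimum of $0$ and of the numbers $v(c_n)-nr$, over all discs. Then $v(E_k/E^a)\ge\mu$ where $h=r$. Since $T_pE_k=(1+p^{k-1})E_k$, we get $v(E_k/E^a)\ge\mu-1$ where $h=pr$. So $v(c_n)\ge pnr+\mu-1$.

Averaging the two bounds for $v(c_n)$ with weights $1-1/p$ and $1/p$ gives
$$
v(c_n)-nr\ge(2p-3+\mu)/p .
$$
The right hand side exceeds $\mu$. Hence $\mu=0$, and both claims follow.
\end{proof}

\begin{prop}\label{prop:gap}
Suppose that, on some supersingular disc, the coefficients of $u^{-n}$ in $VE_k/E^a$ have valuation $\ge\mu$ for all $n>a$. Then $\mu\le ar+O(\log a)$.
\end{prop}

For larger $\mu$, the Laurent series would have a long gap on the circle $v(u)=r$. We exclude this with a differential equation and the following form of the estimate of Dwork and Robba \cite{DR}. Here $|\cdot|$ is the Gauss norm, $\mathrm{Wr}$ is the Wronskian, and $\psi^{[n]}=\psi^{(n)}/n!$.

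\begin{lem}\label{lem:DR}
Let $\psi_0,\dots,\psi_l$ be power series with integral coefficients, and let $D\ge1$. Suppose that every nontrivial linear combination of their reductions is nonzero and vanishes to order at most $D$. Then $|\mathrm{Wr}(\psi_0,\dots,\psi_l)|\ge D^{-l(l+1)/2}$.
\end{lem}

\begin{proof}
For quotients $\psi_0,\dots,\psi_l$ of bounded power series, let $\mathcal N(\psi)$ be the largest norm of a maximal minor of the matrix $(\psi_i^{[n]})_{0\le n\le D}$. The hypothesis gives $\mathcal N(\psi)=1$. We show in general, by induction on $l$, that $\mathcal N(\psi)\le D^{l(l+1)/2}|\mathrm{Wr}(\psi)|$.

Every such quotient $g$ satisfies $|g^{[n]}|\le|g|$, which settles $l=0$. By the Leibniz rule it also shows that multiplying all $\psi_i$ by $g\neq0$ multiplies both sides by $|g|^{l+1}$. So we may assume that $\psi_0=1$. Then $\mathrm{Wr}(\psi)=\mathrm{Wr}(\psi_1',\dots,\psi_l')$. Moreover $\mathcal N(\psi)\le D^l\mathcal N(\psi_1',\dots,\psi_l')$, because $\psi_i^{[n]}=(\psi_i')^{[n-1]}/n$.
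\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:gap}]
Put $x=p^r/u$. For $A$ on the circle $|x|=1$, let $C_0=A[p]/H$ and let $C_1,\dots,C_p$ be the other subgroups of order $p$ of $A'=A/H$. Put $\tau_i=(E|C_i)/(E|C_0)$. By \eqref{eq:UV} and the formula for $T_p$,
\begin{equation}\label{eq:y}
y:=\frac{p(1+p^{k-1})VE_k-E_k}{E^a}=\sum_{i=1}^p\tau_i^a\cdot\frac{E_k}{E^a}(A'/C_i).
\end{equation}
Write $y=\sum y_nx^n$ and $y^-=\sum_{n\le a}y_nx^n$. By hypothesis, $v(y_n)\ge\mu-nr$ for $n>a$.

\emph{Step 1: reductions.} By Lemma \ref{lem:modeq}, the reductions $\bar\tau_1,\dots,\bar\tau_p$ are the roots of
$$
\tau(\tau-1)^{p-1}=z,\qquad z=c/\vartheta_{C_0}^{p+1}=c'x^{p(p+1)},\quad c'\in\Fbar_p^\times .
$$
By Lemma \ref{lem:eis}, the $y_n$ are integral and $\bar y=\sum\bar\tau_i^a$. This is a polynomial in $z$ with constant term $p-1$. So $\bar y^-$ is a nonzero polynomial in $x$ of degree at most $a$.

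The equation for $\tau$ is separable at $x=1$. By Hensel's lemma the $\tau_i$, and with them the $C_i$, are analytic on the disc $|x-1|<1$. We regard all our functions as power series in $x-1$. For functions analytic on the whole circle, this does not change the Gauss norm. After renumbering, $\bar\tau_i=(\xi+i)^{p-1}$, where $\xi\in\Fbar_p[[x-1]]$ satisfies $(\xi^p-\xi)^{p-1}=z$. Thus $\bar\tau_i^a=(\xi^p+i)^{k/p}$.

Since $k/p\equiv-1\pmod p$, the binomial coefficients $\binom{k/p}l$ with $l<p$ are units. By Vandermonde's determinant, a nontrivial combination of the $\bar\tau_i^a$ has degree at least $k-p(p-1)$ in $\xi$. At a place above $x=\infty$, the pole order of $\xi$ is $(p+1)/(p-1)$ times that of $x$. So the combination has pole order at least $(a-p)(p+1)>a$ times that of $x$. Hence $\bar y^-,\bar\tau_1^a,\dots,\bar\tau_p^a$ are linearly independent. Their nontrivial combinations have degree $O(a)$ in the fixed function field $\Fbar_p(x,\xi)$, so they vanish to order $O(a)$ at $x=1$.

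\emph{Step 2: truncation.} Let $L\ge1$ be an integer. Let $F$ be the Laurent polynomial in $u$ obtained from $E_k/E^a$ by keeping the terms with $|n|\le(p+1)(L+1)$. By Lemma \ref{lem:eis}, $|E_k/E^a-F|\le p^{-L}$ on the circle. Put $F_i=F(A'/C_i)$ and $\phi_i=\tau_i^aF_i$. Then $\bar\phi_i=\bar\tau_i^a$ and $|y-\sum\phi_i|\le p^{-L}$. By Step 1 and Lemma \ref{lem:DR},
\begin{equation}\label{eq:wr}
|\mathrm{Wr}(\phi_1,\dots,\phi_p,y^-)|\ge a^{-K},
\end{equation}
where $K$ depends only on $p$. We now fix $L=\lfloor K\log_pa\rfloor+1$.

\emph{Step 3: a differential equation.} Let $X'\to X$ classify the subgroups of order $p$. The canonical subgroup embeds the annulus $0<v(u)<1/2$ in $X'$. The $\phi_i$ are rational functions on a fixed Galois cover of $X'$, and the Galois group permutes them. Put $\partial=x\,d/dx$. The function
$$
\partial\phi_i/\phi_i=a\,\partial\tau_i/\tau_i+\partial F_i/F_i
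$$
has degree $O(L)$, however large $a$ is. The same is then true of $\partial^l\phi_i/\phi_i$ for $l\le p$. So the monic operator of order $p$ that annihilates $\phi_1,\dots,\phi_p$ has as coefficients rational functions of degree $O(L)$ on $X'$. Multiplying it by a polynomial in $u$, we obtain an operator
$$
\cL=\sum_{l=0}^pQ_l\,\partial^l
$$
whose coefficients have degree $D=O(L)$ at most, have no poles on the annulus, and satisfy $\max_l|Q_l|=1$.

If the term in $x^n$ of $Q_l$ dominates on a subannulus, then $Q_l$ takes some value $|n|$ times there, and so $|n|\le D$. Thus the valuation of $Q_l$ on the circles $v(x)=\pm r/3$ is at least $-Dr/3$. By Cauchy's inequality, the coefficient of $x^n$ in $Q_l$ has valuation at least $(|n|-D)r/3$. So there is an integer $R=O(L)$ such that, up to terms of valuation $\ge L$, the $Q_l$ involve only exponents $|n|\le R$.

\emph{Step 4: conclusion.} Suppose that $\mu\ge(a+2R)r+L$. Then $v(y_n)\ge L$ for $a<n\le a+2R$. Up to terms of valuation $\ge L$, the series $\cL y^-$ therefore has only exponents $\le a+R$, and $\cL(y-y^-)$ has only exponents $>a+R$. Their sum is $\cL(y-\sum\phi_i)$, which has norm at most $p^{-L}$. Hence $|\cL y^-|\le p^{-L}$.

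The operator $\psi\mapsto\mathrm{Wr}(\phi_1,\dots,\phi_p,\psi)$ is proportional to $\cL$ and has integral coefficients. So the factor of proportionality has norm at most $1$. Then the Wronskian in \eqref{eq:wr} has norm at most $p^{-L}<a^{-K}$, a contradiction. Thus $\mu<(a+2R)r+L=ar+O(\log a)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:asymptotic}.}
The upper bound is Theorem \ref{thm:upper} with $j=\lceil\log_pm\rceil$.

For the lower bound let $m\ge4$, and let $k=(p-1)a$ be as in \ref{sub:eis}, with $k<\tphi(p^m)$. Let $\mathrm B_k$ be the Bernoulli number. The form
$$
G=-\frac{\mathrm B_k}{2k}(E_k-VE_k)
$$
has constant term $0$. It is a normalized overconvergent cuspidal eigenform of tame level $1$ and slope $k-1$. By Lemma \ref{lem:fern} we can choose an eigenform $f$ of level $1$, of weight $k'>k$ with $k'\equiv k\pmod{\tphi(p^m)}$, that is as close to $G$ as we wish. For each prime $\ell\mid N$, the roots $\alpha_\ell,\beta_\ell$ of its Hecke polynomial are then close to $1$ and $\ell^{k-1}$.

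Put $f_N=\prod_{\ell\mid N}(1-\beta_\ell V_\ell)f$, where $V_\ell g=g(q^\ell)$. This is an eigenform of level $N$. The trace of $V_\ell f$ from $\Gamma_0(\ell)$ to level $1$ is $\ell^{1-k'}T_\ell f$. So the trace of $f_N$ to level $1$ is $\eta f$, where
$$
\eta=\Big[\Gamma_0\Big(\prod_{\ell\mid N}\ell\Big):\Gamma_1(N)\Big]\prod_{\ell\mid N}\Big(\ell-\frac{\beta_\ell}{\alpha_\ell}\Big).
$$
If $f$ is close enough to $G$, the factor at $\ell$ has valuation $v(1-\ell^{k-2})$. Hence $v(\eta)=O_{N,p}(\log a)$.

Suppose that $k(N,p,m)<k+\tphi(p^m)$. Then $f_N$ is congruent modulo $p^m$ to some $g\in S_w(N,\OO)$ that defines a weak eigenform, with $w<k+\tphi(p^m)$. For primes $\ell\equiv1\pmod N$ we have
$$
\ell^{w-1}\equiv a_\ell(f_N)^2-a_{\ell^2}(f_N)=\ell^{k'-1}\pmod{p^m}.
$$
The group $(\Z/p^m\Z)^\times$ has exponent $\tphi(p^m)$. So $w\equiv k\pmod{\tphi(p^m)}$, which forces $w=k$.

Taking traces in the congruence $f_N\equiv\cE^{(k'-k)/e}g$, we get $\eta G\equiv\Tr g\pmod{p^m}$. The functions $(\Tr g)/E^a$ and $E_k/E^a$ have poles of order at most $a$, and $v(\mathrm B_k/2k)<0$. So Proposition \ref{prop:gap} applies with $\mu=m-1-v(\eta)$. It gives
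$$
m\le ar+K'\log a,
$$
where $K'$ depends only on $N$ and $p$.

For large $m$, take the largest $a\equiv p\pmod{p^2}$ for which this inequality fails. Then $k=(p^2-1)m-O_{N,p}(\log m)$, which is less than $\tphi(p^m)$. We conclude that $k(N,p,m)\ge\tphi(p^m)+k$. \qed

\section{Further results}

\subsection{The exact bound modulo \texorpdfstring{$p^2$}{p2}.}\label{sub:m2}
Let $p\ge5$, and keep the notation of \ref{sub:modeq}. Recall that $E_{p+1}\equiv E_2\pmod p$, and that $E_{p+1}$ does not vanish at the supersingular points. Consider the forms
$$
g_1=E\,E_{p+1}^2,\qquad g_2=E^3E_4
$$
of weight $3p+1$. By Ramanujan's identity for $E_4-E_2^2$, the cusp form $(g_2-g_1)/288$ reduces to $\sum n\sigma_1(n)q^n$, which is an eigenform modulo $p$. By the lifting lemma of Deligne and Serre \cite[Lemme 6.11]{DS}, it is the reduction of an eigenform $f$ of level $1$ and weight $3p+1$. The reduction $\bar f$ has simple zeros at the supersingular points.

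\begin{lem}\label{lem:slope}
We have $v(a_p(f))=1$.
\end{lem}

\begin{proof}
Fix a supersingular disc. For $g$ of level $1$ and weight $3p+1$, let $\Lambda(g)$ be the coefficient of $u$ in $T_pg$. If $g$ has coefficients in $\Z_p$, then $v(g|C)\ge(3p+1)r$. So
$$
v(\Lambda(g))\ge(3p+1)r-1-pr=pr>0 .
$$
Since $\Lambda(g)\in W$, we get $v(\Lambda(g))\ge1$. By linearity this also holds for coefficients in $\OO$. In the same way, $v(g_2|C)\ge(3p+4)r$ gives $v(\Lambda(g_2))\ge(p+3)r>1$.

Let $\zeta_C$ be the reduction of $u(A'/C)/p^r$. Up to nonzero constants, $\vartheta_C$ equals $\zeta_C^p$, and the reduction of $(g_1|C)/p^2\varpi$ equals $\zeta_C^{3p+2}$. By Lemma \ref{lem:modeq},
$$
\sum_{n\ge1}\sum_C\vartheta_C^n\,T^n=\frac{-cT^{p+1}}{1-Y^pT^p+cT^{p+1}},\qquad\text{so}\qquad\sum_C\vartheta_C^{3p+2}=2c^2Y^p .
$$
Taking $p$-th roots, we see that $T_pg_1/p\varpi$ reduces to a nonzero multiple of $Y$. Thus $v(\Lambda(g_1))=1$.

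The three estimates give $v(\Lambda(f))=1$. The coefficient of $u$ in $f$ is a unit, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:formula}]
The first inequality is Theorem \ref{thm:upper} with $j=1$. The second is equivalent to $m-1\le p^{m-2}$. This is an equality for $m=2$ and is strict for $m\ge3$. It remains to show that $k(1,p,2)\ge3p^2+1$.

By Lemma \ref{lem:slope}, the Hecke polynomial of $f$ at $p$ has a root $\alpha$ of valuation $1$. By Lemma \ref{lem:fern}, the reduction of $f-\alpha Vf$ modulo $p^2$ is a strong eigenform of level $1$. Suppose that it is a weak eigenform of weight $w<3p^2+1$. As in the proof of Theorem \ref{thm:asymptotic}, we have $w\equiv3p+1\pmod{p(p-1)}$. So $w\le w^*:=2p^2+p+1$.

Multiplying by powers of $E^p$, we see that both $f$ and $f-\alpha Vf$ are congruent modulo $p^2$ to forms of weight $w^*$. Subtract these forms and divide by $\alpha$. The result is an integral form of weight $w^*$ that reduces to $V\bar f=\bar f^p$. But $\bar f^p$ has weight $p(3p+1)$ and vanishes to order exactly $p$ at the supersingular points. Its filtration is therefore $p(3p+1)-p(p-1)=2p^2+2p>w^*$, a contradiction.
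\end{proof}

\subsection{Weak eigenforms have no weight bound.}
It is asked in \cite[\S3.4]{KRW} whether all weak eigenforms modulo $p^m$ of a given level occur at bounded weights. Rustom \cite{Ru1} showed for $p\ge13$ that this fails for the larger class of dc-weak eigenforms. With the definition of \cite{KRW}, which includes the operator $T_p$, it already fails for weak eigenforms.

\begin{prop}
Let $m\ge2$ and $n\ge1$. There is a weak eigenform modulo $p^m$ of level $1$ that occurs at no weight below $12p^{n-1}$.
\end{prop}

\begin{proof}
Let $f=(1-VU)\Delta$ and $\alpha=p^{1/n}$. Then $g=\sum_{i\ge0}\alpha^iV^if$ is a $p$-adic cuspidal eigenform of weight $12$ with $Ug=\alpha g$. Its reduction is a weak eigenform in every sufficiently large weight congruent to $12$ modulo $\tphi(p^m)$.

Suppose that it occurs at weight $w$. The elements $1,\alpha,\dots,\alpha^{n-1}$ of $\OO/p\OO$ are linearly independent over $\F_p$, and $\alpha^n=0$ there. So $V^{n-1}f$ is congruent modulo $p$ to a form of weight $w$. Its $q$-expansion begins with $q^{p^{n-1}}$, whence $w\ge12p^{n-1}$.
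\end{proof}

\subsection{Further questions.}
We have not determined $k(N,p,m)$ exactly for $m\ge3$. The logarithmic error has different sources in our two bounds: the induction on $j$ in Proposition \ref{prop:main}, and the Wronskian estimate in Lemma \ref{lem:DR}.

\begin{question}
Is $k(1,p,m)-\tphi(p^m)-(p^2-1)m$ bounded as $m\to\infty$?
\end{question}

Our bounds concern the weight at which a strong eigenform occurs as a weak eigenform. The method gives no information on the least weight at which it lifts to an eigenform in characteristic $0$.

\end{document}
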